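\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}

\title{Benign overfitting of the minimum-norm kernel interpolant\\ from the intrinsic dimension alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known proofs of benign overfitting for the minimum-norm interpolant rely on independence, moment conditions or control of eigenfunctions. We show that, for the fixed kernel $\exp(-|x-x'|^\alpha)$ with $\alpha<1$, a large intrinsic dimension suffices. For \emph{every} non-atomic distribution on a separable Hilbert space, the truncated excess risk, averaged logarithmically over the sample size, is bounded by a negative power of the intrinsic dimension. The constants depend only on $\alpha$. In particular, if the distribution charges no set of finite Hausdorff dimension, the interpolant is consistent along a set of sample sizes of logarithmic density one. The exceptional sample sizes cannot be removed, and the result is false for $\alpha>1$. For log-concave inputs, overfitting is benign in this sense if and only if the inputs are infinite-dimensional.

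For the Laplace kernel ($\alpha=1$) we obtain the same conclusion under a homogeneity condition that all infinite-dimensional Gaussian measures satisfy. When the spectrum follows a power law, as for Brownian paths, consistency holds along all sample sizes. The main tools are an exact, dimension-free weighted identity for the inverse kernel matrix and a telescoping argument for its determinant.
\end{abstract}

\section{Introduction}

An estimator overfits benignly when it fits noisy labels exactly and still predicts well. For the minimum $\ell_2$-norm interpolant in linear regression, the phenomenon is well understood \cite{BLLT,TB,BMR}. Lecu\'e and Shang \cite{LS} gave matching upper and lower bounds in the Gaussian case. They then asked how universal that case is, and extended the upper bound to heavy-tailed designs.

Much of the motivation for this theory comes from kernel methods and wide neural networks. There the design vector is a nonlinear function of an input whose law is unknown, and assumptions on its coordinates can rarely be checked. This paper gives a form of universality that involves only the geometry of the inputs.

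\subsection{The regression model with arbitrary design}
Let $\bH$ be a separable real Hilbert space, of finite or infinite dimension, with norm $|\cdot|$. Let $X,X_1,X_2,\dots$ be independent with a common non-atomic law $\mu$ on $\bH$. Let $k$ be a kernel with reproducing kernel Hilbert space $\cH$ and feature map $\phi$. We observe
\[
Y_i=f^*(X_i)+\xi_i,\qquad f^*\in\cH .
\]
Given the inputs, the $\xi_i$ are independent and centered, with variance at most $\sigma_\xi^2$. This is the linear model of \cite{LS} with design vector $\phi(X)$. Our main example is
\[
k_\alpha(x,x')=\exp(-|x-x'|^\alpha),\qquad 0<\alpha\le 2 .
\]
The kernel does not depend on the sample size. Any fixed bandwidth can be absorbed into $\mu$.

\subsection{The minimum-norm interpolant estimator}
We study
\[
\hat f_n=\operatorname{argmin}\{\|f\|_\cH:\ f(X_i)=Y_i,\ i\le n\},\qquad
\cR_n=\E\min\{1,(\hat f_n(X)-f^*(X))^2\}.
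\]
Thus $\cR_n\to0$ means that the prediction error tends to zero in probability. If $|Y_i|\le1$, clipping $\hat f_n$ to $[-1,1]$ gives an interpolant whose usual quadratic excess risk is at most $4\cR_n$.

In high dimension the risk has peaks at special sample sizes \cite{LRZ}. We therefore use the logarithmic average
\[
\Av_N(\cR)=\frac1{\log N}\sum_{n=1}^N\frac{\cR_n}{n}.
\]
It tends to zero if and only if $\cR_n\to0$ along a set of integers of logarithmic density one.

\subsection{Organization of the paper}
Section~\ref{sec:geo} establishes two deterministic properties of kernel matrices. Section~\ref{sec:approach} reduces the main theorem to three propositions. Section~\ref{sec:lower} gives lower bounds and a necessary and sufficient condition. The remaining proofs are in the appendix.

\subsection{Notation}
$B(x,r)$ is a closed ball, $\preceq$ is the positive semidefinite (PSD) order, and $\circ$ is the entrywise product. Write $\hat f_n(X)=\sum_{i\le n}w_iY_i$, where the weights depend only on the inputs, and set
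\[
V_n=\sum_{i\le n}w_i^2,\qquad S_n=\dist^2\big(\phi(X),\operatorname{span}(\phi(X_i))_{i\le n}\big),\qquad D_n=1\wedge\min_{i\le n}|X-X_i| .
\]
For $N\ge16$, the \emph{intrinsic dimension at sample size $N$} is the number $d_N$ given by
\[
\frac1{d_N}=\E\min\Big\{1,\frac{\log(1/D_N)}{\log N}\Big\}+\frac{\log\log N}{\log N}.
\]
This is the usual nearest-neighbor notion of dimension, modeled on $D_N\approx N^{-1/d}$. For example, if $\bP(|X-X_1|\le r)\le(\Lambda r)^d$ for all $r$, with $\Lambda\ge1$, then $1/d_N\le 2/d+(\log\Lambda+\log\log N)/\log N$.

The positive constants $c,C,\gamma$ may change from line to line. In the proof of Theorem~\ref{th:main} they depend only on $\alpha$.

\subsection{Earlier results on benign overfitting}
\emph{Linear models.} For a fixed covariance with eigenvalues $j^{-a}\log^{-b}(j+1)$ and independent sub-Gaussian coordinates, overfitting is benign exactly when $a=1$ and $b>1$ \cite{BLLT}. This suggests that, for a fixed distribution, it is a borderline phenomenon. The heavy-tailed theory of \cite{LS} requires moment equivalence and concentration of the norm of the design vector. Recent extensions treat other norms \cite{ALSS,BS26}.

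\emph{Kernels in growing dimension.} Positive results concern sequences of distributions with product, spherical or Gaussian structure, or they assume bounds on the eigenfunctions \cite{LR,LRZ,GMMM,BS24,MS,GLS}. For Gaussian inputs with a summable power-law spectrum, the variance of interpolation with polynomial kernels does not vanish \cite{RWL}.

\emph{Kernels in fixed dimension.} Rakhlin and Zhai \cite{RZ} proved that Laplace interpolation is inconsistent in fixed odd dimension. This was extended in \cite{Buc,BBP,HHLS,LZL}. A Gaussian heuristic predicts an excess risk of order $\sigma_\xi^2/d$ in dimension $d$ \cite{Mal}. Consistent interpolation is possible with local rules built for that purpose \cite{DGK,BHM}, or with kernels that change with $n$ \cite{HHLS}.

\subsection{Questions}
\begin{itemize}
\item By \cite{RZ}, high dimension is necessary for benign overfitting. Is it sufficient, with no other assumption on $\mu$?
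\item Can a standard interpolant, with a fixed kernel and a fixed distribution, be consistent in the classical sense $n\to\infty$?
\end{itemize}

\subsection{Our contribution}
We answer the first question positively for $\alpha<1$, at almost every sample size, and negatively for $\alpha>1$. We answer the second positively for the Laplace kernel. To our knowledge, Theorem~\ref{th:main} is the first benign overfitting theorem for a fixed minimum-norm method that assumes nothing about the inputs beyond their dimension. The proof uses neither eigenfunctions nor a lower bound on the smallest eigenvalue of the kernel matrix.

Our bounds concern the truncated loss. Unlike the rates in \cite{LS}, they are not claimed to be sharp.

\subsection{Our main result for rough kernels}

\begin{Theorem}\label{th:main}
Let $0<\alpha<1$ and $k=k_\alpha$. There are $C,\gamma>0$, depending only on $\alpha$, such that for every $\bH$, every non-atomic $\mu$, every $f^*\in\cH$ and every $N\ge16$,
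\[
\Av_N(\cR)\le\frac{2\|f^*\|_\cH^2}{\log N}+C(1+\sigma_\xi^2)\,d_N^{-\gamma}.
\]
\end{Theorem}

The bound is non-asymptotic, so it also applies to sequences of distributions in growing dimension. For a fixed distribution it gives the following.

\begin{Corollary}\label{cor:haus}
Let $0<\alpha<1$ and $k=k_\alpha$. If $\mu$ vanishes on all Borel sets of Hausdorff dimension less than $d$, then
\[
\limsup_N\Av_N(\cR)\le C(1+\sigma_\xi^2)d^{-\gamma}.
\]
If $\mu$ vanishes on all Borel sets of finite Hausdorff dimension, then $\Av_N(\cR)\to0$.
\end{Corollary}

The last hypothesis holds as soon as $\mu$ has absolutely continuous orthogonal projections of arbitrarily large finite dimension.

\subsection{Our main result for the Laplace kernel}
We say that $k$ is \emph{of Laplace type} if $\Lambda^{-1}k_1\preceq k\preceq\Lambda k_1$ on a set carrying $\mu$, for some $\Lambda$. On the unit sphere, this covers every kernel $\sum_jb_j\langle x,x'\rangle^j$ with $b_j\asymp(1+j)^{-3/2}$. The two-layer ReLU neural tangent kernel with biases is an example; see \cite{GYK,CX} for its relation to $k_1$.

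\begin{Definition}
The measure $\mu$ is \emph{homogeneous with scales} $1\ge r_1\ge r_2\ge\dots>0$ if $D_n/r_n$ is bounded in probability and, for some $\Lambda\ge1$,
\[
\sup_x\mu(B(x,ur_n))\le\Lambda u^3/n\qquad(n\ge1,\ 0<u\le1).
\]
\end{Definition}

\begin{Theorem}\label{th:lap}
\begin{itemize}
\item[(i)] Let $k$ be of Laplace type, and let $\mu$ be homogeneous with $\log(1/r_n)=o(\log n)$. Then $\Av_N(\cR)\to0$.
\item[(ii)] Let $k=k_1$, and let $\mu$ be homogeneous with $r_n\asymp(\log n)^{-b}$ for some $b>0$. Suppose that there are orthogonal projections $\Pi_j$ of rank at most $j$ with $\E|X-\Pi_jX|\le Cj^{-c}$. Then $\cR_n\to0$.
\item[(iii)] Every centered Gaussian measure of infinite rank satisfies the hypothesis on $\mu$ in (i). If its covariance eigenvalues satisfy $\lambda_j\asymp j^{-a}$ with $a>1$, it also satisfies the hypotheses in (ii).
\end{itemize}
\end{Theorem}

For example, Laplace interpolation of noisy labels is consistent when the input is a Brownian path in $L^2[0,1]$.

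\section{Two geometrical properties of kernel matrices}\label{sec:geo}

In this section $0<\alpha\le1$ and $k=k_\alpha$. We use two theorems of Schoenberg \cite{Sch}. First, $|x-x'|^\alpha$ is a Euclidean distance on any finite subset of $\bH$. Second, $g(|x-x'|^2)$ is a PSD kernel whenever $g$ is continuous on $[0,\infty)$ and completely monotone.

\subsection{Isolated points are hard to predict}
The next bound is in the spirit of \cite{NW}. It requires only one point to be separated from the others.

\begin{Proposition}\label{prop:iso}
If $\tau\ge1$ and $\sum_{i\le n}\exp(-\tau^2|x_i-x|^{2\alpha})\le1/2$, then
\[
\dist^2\big(\phi(x),\operatorname{span}(\phi(x_i))_{i\le n}\big)\ge c/\tau .
\]
In particular, $S_n\ge cD_n^\alpha/\sqrt{\log(4n)}$.
\end{Proposition}

\begin{proof}
By Schoenberg's embedding we may assume that $\alpha=1$ and that the points lie in $\bR^p$. For $b>0$, let $A_x$ be the region under the graph of the density of $\mathcal N(x,I/(8b^2))$. Then $\mathrm{vol}(A_x\cap A_{x'})=\erfc(b|x-x'|)$, so this kernel has feature map $\mathbf 1_{A_x}$. Since $\erfc(u)\le e^{-u^2}$, for $b\ge\tau$ the set $A_x\setminus\bigcup_iA_{x_i}$ has volume at least $1/2$. The squared distance in the statement, computed for this kernel, is therefore at least $1/2$.

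We have the standard representations
\[
e^{-u}=\int_0^\infty e^{-tu^2}\,\frac{e^{-1/(4t)}}{2\sqrt\pi\,t^{3/2}}\,dt,\qquad
\erfc(bu)=\frac1\pi\int_{b^2}^\infty e^{-tu^2}\frac{b\,dt}{t\sqrt{t-b^2}} .
\]
Hence $\int_\tau^{2\tau}\erfc(bu)\,db$ is a mixture of the functions $e^{-tu^2}$ over $t\ge\tau^2$, with density
\[
\frac{\sqrt{t-\tau^2}-\sqrt{(t-4\tau^2)_+}}{\pi t}\le C\tau^2t^{-3/2}.
\]
It follows that $k_1\succeq c\tau^{-2}\int_\tau^{2\tau}\erfc(b|x-x'|)\,db$, which proves the first claim. For the second, take $\tau=\sqrt{\log(4n)}/D_n^\alpha$.
\end{proof}

\subsection{A weighted identity for the inverse kernel matrix}
Put $\beta=\alpha/2$.

\begin{Lemma}\label{lem:bern}
The kernel $1-(1-k)^{1/\beta}$ is PSD.
\end{Lemma}

\begin{proof}
It suffices to show that $h(y)=(1-e^{-y^\beta})^{1/\beta}$ has a completely monotone derivative, because $h(\infty)=1$ then makes $1-h$ completely monotone. With $u=y^\beta$ and $g(u)=(1-e^{-u})/u$, we have $h'(y)=g(u)^{1/\beta-1}e^{-u}$. The product formula for $\sinh$ gives
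\[
-\log g(u)=\frac u2-\sum_{l\ge1}\log\Big(1+\frac{u^2}{4\pi^2l^2}\Big)
=\int_0^\infty(1-e^{-tu^2})\Big(\frac1{4\sqrt{\pi t}}-\sum_{l\ge1}e^{-4\pi^2l^2t}\Big)\frac{dt}t .
\]
The last bracket is nonnegative, by comparing the sum with an integral. Both $u$ and $u^2=y^\alpha$ are Bernstein functions of $y$. So $-\log h'$ is a Bernstein function, and $h'$ is completely monotone \cite[Chapter 3]{SSV}.
\end{proof}

Fix distinct points $x_1,\dots,x_n$, with kernel matrix $K$ and inverse $P=K^{-1}$. Let
\[
s_i=1/P_{ii}=\dist^2\big(\phi(x_i),\operatorname{span}(\phi(x_l))_{l\ne i}\big).
\]
Add an index $\infty$ with zero feature vector, and write $k$ for the resulting matrix on $I=\{1,\dots,n,\infty\}$. Thus $k_{a\infty}=0$ for all $a\in I$. Scalars are added to matrices entrywise. A vector of $\bR^I$ is \emph{neutral} if its coordinates sum to zero.

Set $\delta=1-k$ and $z_{ab}=\delta_{ab}^{1/\beta}$. By Lemma~\ref{lem:bern}, $1-z$ is PSD, hence so is $K^t=(e^{-tz_{ab}})_{a,b\in I}$ for each $t>0$. With $m_\beta(t)=\beta t^{-1-\beta}/\Gamma(1-\beta)$, we have $\delta=\int_0^\infty(1-K^t)m_\beta(t)\,dt$.

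For $\rho\ge0$, define $T=T(\rho)\in(0,\infty]$ by $\int_T^\infty m_\beta=\rho$. We split $\delta$ into a fine and a coarse part:
\[
\kappa=\int_T^\infty K^tm_\beta(t)\,dt,\qquad q=\int_0^T(1-K^t)m_\beta(t)\,dt,\qquad \delta=q+\rho-\kappa .
\]
Fix a base point $j\le n$ and put
\[
G_{ab}=\delta_{ja}+\delta_{jb}-\delta_{ab},\qquad G^\rho_{ab}=q_{ja}+q_{jb}-q_{ab}.
\]
Both matrices are PSD, because they are mixtures of the Gram matrices $K^t_{ab}-K^t_{ja}-K^t_{jb}+1$. Finally, let $\nu\in\bR^I$ be the neutral vector with $\nu_i=P_{ji}$ for $i\le n$. Then $k\nu=-\delta\nu=e_j$.

\begin{Proposition}\label{prop:id}
Let $c_j(\rho)=1-(\kappa\nu)_j$. For every $\rho\ge0$,
\begin{equation}\label{eq:id}
\nu^\top\big[(\tfrac12G^\rho+\kappa)\circ G^\rho\big]\nu+\tfrac12\,\nu^\top\big[\kappa\circ\kappa-(\delta-\rho)\circ(\delta-\rho)\big]\nu=c_j(\rho)^2 .
\end{equation}
\end{Proposition}

\begin{proof}
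Write $q_a=q_{ja}$. Since $(\delta\nu)_a=0$ for $a\neq j$ and $q_j=0$,
\[
\sum_{a,b}\nu_a\nu_b\,\delta_{ab}(q_a+q_b)=0 .
\]
Substitute $\delta=q+\rho-\kappa$ and use
\[
q_{ab}(q_a+q_b)=\tfrac12\big[(q_a+q_b)^2+q_{ab}^2-(G^\rho_{ab})^2\big],\qquad
\kappa_{ab}(q_a+q_b)=\kappa_{ab}G^\rho_{ab}+\kappa_{ab}q_{ab}.
\]
By neutrality, $\rho(q_a+q_b)$ contributes $0$, and $\frac12(q_a+q_b)^2$ contributes $(q\nu)_j^2=c_j(\rho)^2$. It remains to note that $\kappa_{ab}q_{ab}-\frac12q_{ab}^2=\frac12[\kappa_{ab}^2-(\delta_{ab}-\rho)^2]$.
\end{proof}

This identity was suggested by the weighted positivity method of Mayboroda and Maz'ya \cite{MM} for polyharmonic equations in arbitrary domains. In the present form it is algebraic and does not involve the dimension.

At $\rho=0$ it reads
\begin{equation}\label{eq:global}
\nu^\top(G\circ G)\nu-\nu^\top(\delta\circ\delta)\nu=2 .
\end{equation}
Both terms on the left are nonnegative, since $\delta_{ab}^2=z_{ab}^{2\beta}$ and $2\beta\le1$. We also record that, for $y\in\bR^I$,
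\begin{equation}\label{eq:anchor}
y^\top Gy=u^\top ku,\qquad u=y-\Big(\sum_ay_a\Big)e_j .
\end{equation}
Hence $G\succeq s_ie_ie_i^\top$ for $i\ne j$, and the Schur product theorem and \eqref{eq:global} give $s_i\delta_{ij}P_{ij}^2\le1$. Since $s_i\le2\delta_{ij}$, each leave-one-out weight $-s_iP_{ij}$ has square at most $2$. In particular,
\begin{equation}\label{eq:crude}
V_n\le2n .
\end{equation}

\section{The approach: nearly orthogonal residuals amplify little noise}\label{sec:approach}

\subsection{Risk decomposition}
Let $f_n^*$ be the orthogonal projection of $f^*$ onto $\operatorname{span}(\phi(X_i))_{i\le n}$. Then $\hat f_n(X)=f_n^*(X)+\sum_iw_i\xi_i$, so
\begin{equation}\label{eq:decomp}
\cR_n\le2\,\E(f^*-f_n^*)^2(X)+2(1+\sigma_\xi^2)\,\E\min(1,V_n).
\end{equation}
Taking $X=X_{n+1}$, Pythagoras' theorem gives $\|f^*_{n+1}\|_\cH^2-\|f_n^*\|_\cH^2=(f^*-f^*_n)^2(X)/S_n$; see also \cite{LRe}. Therefore
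\begin{equation}\label{eq:bias}
\sum_{n\ge1}\E(f^*-f_n^*)^2(X)\le\|f^*\|_\cH^2\,\sup_xk(x,x).
\end{equation}
It remains to control $V_n$.

\subsection{A deterministic bound}
For a configuration of $n$ points, let $v_i=s_i^2\sum_{j\ne i}P_{ij}^2$. For a random sample, $(s_i,v_i)$ has the law of $(S_{n-1},V_{n-1})$. Order the points so that $s_1\ge\dots\ge s_n$, and set
\[
\sigma_i=\dist^2\big(\phi(x_i),\operatorname{span}(\phi(x_l))_{l<i}\big)\ge s_i,\qquad
\Theta=\frac1n\sum_{i=1}^n\Big(1-\frac{s_i}{\sigma_i}\Big).
\]
We write $\Theta_n$ for the value of $\Theta$ at $X_1,\dots,X_n$.

When $\Theta$ is small, the leave-one-out residuals are nearly orthogonal. This replaces the Dvoretzky--Milman property of \cite{LS}. The difference is that each point has its own self-induced regularization $s_i$, and the $s_i$ may have very different orders of magnitude. The main difficulty is that noise at points with small $s_j$ might propagate to points with large $s_i$. Proposition~\ref{prop:id} rules this out when $\alpha<1$.

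\begin{Proposition}\label{prop:det}
Let $\alpha<1$. For any distinct points $x_1,\dots,x_n$, there are numbers $Z_i\ge0$ and a PSD matrix $M$ such that
\[
v_i\le Z_i+s_iM_{ii}\quad(i\le n),\qquad \frac1n\Big(\sum_iZ_i+\Tr(KM)\Big)\le C\Theta^\gamma .
\]
\end{Proposition}

\subsection{The role of exchangeability}
The matrix $K$ may have very small eigenvalues, so a bound on $\Tr(KM)$ does not by itself control the diagonal of $M$. For a random sample it does, up to a small error. Put
\[
\epsilon_n=\E\Theta_n+\E\Theta_{2n}+\E\big(1-S_{2n-1}/S_{n-1}\big).
\]

\begin{Proposition}\label{prop:sym}
Let $K$ and $s_i$ refer to $X_1,\dots,X_n$, with $n\ge2$. There is a random variable $\Delta$ with $\E\Delta\le C\epsilon_n^{1/4}$ such that, simultaneously for all PSD matrices $M$,
\[
\frac1n\sum_i\min(1,s_iM_{ii})\le\Delta+C\sqrt{\Tr(KM)/n}.
\]
\end{Proposition}

\subsection{The role of the dimension}
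A sample size at which $\epsilon_n$ is not small forces $\log S_n$ to drop. By Proposition~\ref{prop:iso}, the total drop up to $N$ is of order at most $\log N/d_N$. This reasoning resembles the pinning lemma of information theory \cite{Mon}.

\begin{Proposition}\label{prop:tel}
For $N\ge16$, we have $\sum_{2\le n\le N/2}\epsilon_n/n\le C\log N/d_N$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{prop:det} and~\ref{prop:sym} and Jensen's inequality give
\[
\E\min(1,V_{n-1})=\E\,\frac1n\sum_i\min(1,v_i)\le C\epsilon_n^\gamma
\]
for some $\gamma\in(0,1)$. Sum over $2\le n\le N/2$ with weights $1/n$, and apply Jensen's inequality and Proposition~\ref{prop:tel}. The remaining sample sizes contribute $O(1)$ to the sum. Since $1/\log N\le1/d_N\le2$, we obtain
\[
\sum_{n\le N}\frac{\E\min(1,V_n)}n\le C\,d_N^{-\gamma}\log N .
\]
We conclude with \eqref{eq:decomp} and \eqref{eq:bias}.
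\end{proof}

\section{Lower bounds and a necessary and sufficient condition}\label{sec:lower}

In this section the noise is $\mathcal N(0,\sigma_\xi^2)$, independent of the inputs, with $\sigma_\xi>0$. The next theorem shows that the dimension, the averaging and the roughness of the kernel are all needed in Corollary~\ref{cor:haus}. Part (i) is a variant of the results of \cite{RZ,Buc,HHLS}.

\begin{Theorem}\label{th:lower}
Let $k=k_\alpha$.
\begin{itemize}
\item[(i)] Let $\alpha\le1$ and $0<d<\infty$. Suppose that $\mu(B(x,r))\le Cr^d$ for all $x$ and $r$, and that $\mu(B(x,r))\ge cr^d$ for all $r\le r_0$ and all $x$ in a set of positive measure. Then $\liminf_n\cR_n>0$.
\item[(ii)] Let $\alpha\le1$. There is a measure $\mu$, vanishing on all sets of finite Hausdorff dimension, with $\limsup_n\cR_n>0$.
\item[(iii)] Let $1<\alpha\le2$. There is a measure $\mu$, vanishing on all sets of finite Hausdorff dimension, with $\limsup_N\Av_N(\cR)>0$.
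\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor:iff}
Let $\mu$ be non-atomic and $k=k_\alpha$. Suppose that $\alpha<1$ and $\mu$ is log-concave, or that $\alpha=1$ and $\mu$ is Gaussian. Then $\Av_N(\cR)\to0$ if and only if $\mu$ is not carried by a finite-dimensional affine subspace.
\end{Corollary}

\section{Conclusion}
\begin{itemize}
\item For rough kernels, benign overfitting follows from a large intrinsic dimension, whatever the tails or the dependence structure of the inputs.
\item For a fixed distribution, benign overfitting needs no tuning of the spectrum. It occurs for every infinite-dimensional log-concave law when $\alpha<1$, and for every infinite-dimensional Gaussian law when $\alpha=1$.
\item The threshold for a distribution-free theorem is $\alpha=1$. We have not determined whether homogeneity can be dropped at $\alpha=1$ itself. The best exponent $\gamma$ and the behavior of the untruncated risk also remain open.
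\end{itemize}

\appendix

\section{Proofs of Propositions~\ref{prop:det}, \ref{prop:sym} and \ref{prop:tel}}

We keep the notation of Sections~\ref{sec:geo} and~\ref{sec:approach}, with $\alpha<1$.

\subsection{Gram--Schmidt residuals}
Let $\eta_j\in\bR^I$ be the neutral vector such that $\eta_j(j)=1$, $\eta_j(i)=0$ for $j<i\le n$, and $\sum_{i\le j}\eta_j(i)\phi(x_i)$ is orthogonal to $\phi(x_1),\dots,\phi(x_{j-1})$. The $\eta_j$ are orthogonal for $k$, and $\eta_j^\top k\eta_j=\sigma_j$. On the first $n$ coordinates we therefore have $P=\sum_j\eta_j\eta_j^\top/\sigma_j$. Summing the identities $s_iP_{ii}=1$ gives
\begin{equation}\label{eq:off}
\sum_{i<j}\eta_j(i)^2\,s_i/\sigma_j=n\Theta .
\end{equation}
Let $\hat P=(\sqrt{s_is_j}\,P_{ij})_{i,j\le n}$. Then $\hat P=L^\top L$, where $L_{ji}=\eta_j(i)\sqrt{s_i/\sigma_j}$. By \eqref{eq:off} and $(1-\sqrt u)^2\le1-u$ on $[0,1]$, we have $\|L-\mathrm{Id}\|_{HS}^2\le2n\Theta$. Mirsky's inequality for singular values then shows that the eigenvalues $\lambda_l$ of $\hat P$ satisfy
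\begin{equation}\label{eq:spec}
\sum_l(\sqrt{\lambda_l}-1)^2\le2n\Theta .
\end{equation}

\subsection{Localizing the weighted identity}
Fix the base point $j$. Let $E(t)=\nu^\top K^t\nu\ge0$ and $\Phi(dt)=E(t)m_{2\beta}(t)\,dt$; this is where we need $2\beta<1$. By \eqref{eq:global}, the total mass of $\Phi$ is $-\nu^\top(\delta\circ\delta)\nu\le2$. For $\rho>0$ and $T=T(\rho)$, define
\[
\ell_j(\rho)=\int\min\Big(\frac tT,\frac Tt\Big)^\beta\Phi(dt),\qquad
I_j(\rho)=\int_\rho^\infty\ell_j(\rho')\frac{d\rho'}{\rho'},\qquad
F_j(\rho)=\nu^\top(G\circ G^\rho)\nu .
\]
Since $\rho$ is proportional to $T^{-\beta}$, direct integration gives
\begin{equation}\label{eq:elem}
\ell_j\le I_j\le4,\qquad I_j\le2\Phi((0,T])+\ell_j,\qquad
\nu^\top G^\rho\nu=\int_0^TE\,m_\beta\le\frac{C\ell_j}\rho .
\end{equation}

\begin{Lemma}\label{lem:loc}
For every $\rho>0$, we have $F_j(\rho)+I_j(\rho)\le C\big(c_j(\rho)^2+\ell_j(\rho)\big)$.
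\end{Lemma}

\begin{proof}
Write $m=m_\beta$ and $m_{>}=m\mathbf 1_{(T,\infty)}$. View $\kappa$ and $q$ as functions of $z\ge0$, and let
\[
R(z)=\tfrac12[\kappa^2-(z^\beta-\rho)^2]=\kappa q-\tfrac12q^2 .
\]
The first expression gives
\[
R(z)=-\int_0^\infty(1-e^{-tz})\,r(t)\,dt,\qquad r=\tfrac12m_{2\beta}-\rho m+\tfrac12\,m_>*m_> .
\]
So the second term of \eqref{eq:id} equals $\int E(t)r(t)\,dt$. For $t\le2T$,
\[
r(t)=m_{2\beta}(t)\big(\tfrac12-C(t/T)^\beta\big).
\]
For $t>2T$, we have $\frac12m_>*m_>(t)=\int_T^{t/2}m(u)m(t-u)\,du$, and hence
\[
r(t)=\Big[\tfrac12m_{2\beta}(t)-m(t)\int_{t/2}^\infty m+\int_0^{t/2}m(u)\big(m(t-u)-m(t)\big)du\Big]-\int_0^Tm(u)\big(m(t-u)-m(t)\big)du .
\]
By scaling, the bracket equals $C_0t^{-1-2\beta}$ for a real constant $C_0$. The last integral is at most $CT^{1-\beta}t^{-2-\beta}=C'm_{2\beta}(t)(T/t)^{1-\beta}$.

If $C_0$ were nonzero, $|R(z)|$ would be of order $z^{2\beta}$ as $z\to0$. But $R=\kappa q-\frac12q^2=O(z)$. Thus $C_0=0$. Since $1-\beta>\beta$, we conclude that $\int Er\ge\frac12\Phi((0,T])-C\ell_j$. Then \eqref{eq:id} yields
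\begin{equation}\label{eq:flux}
\nu^\top\big[(\tfrac12G^\rho+\kappa)\circ G^\rho\big]\nu+\tfrac12\Phi((0,T])\le c_j^2+C\ell_j .
\end{equation}
Both terms on the left are nonnegative, so \eqref{eq:elem} gives the bound on $I_j$.

Next, $(G-G^\rho)_{ab}=\kappa_{ab}-\kappa_{ja}-\kappa_{jb}+\kappa_{jj}$ and $\kappa_{jj}=\rho$. Hence $G\preceq G^\rho+2\kappa+2\rho\mathbf 1\mathbf 1^\top$. Take the Schur product with $G^\rho$, and use \eqref{eq:flux} and \eqref{eq:elem} to bound $F_j$.
\end{proof}

\subsection{Controlling the right-hand side of the identity}
Let $\bar s_j$ be the power of $2$ in $[s_j,2s_j)$.

\begin{Lemma}\label{lem:c}
For $A\ge1$,
\[
\frac1n\sum_jc_j(A\bar s_j)^2\le C\big(A^{-1}+A\sqrt\Theta\big).
\]
\end{Lemma}

\begin{proof}
Let $\rho_j=A\bar s_j$, and let $\kappa^j$ be the corresponding matrix $\kappa$. For the moment fix $j$ and drop it from $\rho,\kappa,\eta,s,\sigma$. On neutral vectors, the bilinear form $k$ is the sum of the PSD forms $G^\rho$ and $\kappa$.

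Put $\zeta=s\nu$ and $\omega=e_j-\eta$. Since $k\zeta=se_j$, we have $\eta^\top k\zeta=s$ and $(\eta-\zeta)^\top k(\eta-\zeta)=\sigma-s$. Moreover $(\omega^\top\kappa\omega)^{1/2}\le\sqrt\rho+\sqrt\sigma$. With $U_j=\omega^\top\kappa\eta/\sigma$,
\[
s\,c_j=s-e_j^\top\kappa\zeta=\eta^\top G^\rho\zeta-\sigma U_j+\omega^\top\kappa(\eta-\zeta).
\]
By Cauchy--Schwarz and \eqref{eq:elem},
\[
|\eta^\top G^\rho\zeta|\le Cs\sqrt{\sigma/\rho},\qquad
|\omega^\top\kappa(\eta-\zeta)|\le(\sqrt\rho+\sqrt\sigma)\sqrt{\sigma-s},\qquad
|U_j|\le C\sqrt A .
\]
So, if $\sigma\le2s$,
\[
c_j^2\le C\big(A^{-1}+\sqrt A\,|U_j|+A(1-s/\sigma)\big).
\]
At most $2n\Theta$ indices have $\sigma>2s$. For these we use $|c_j|\le1+\sqrt{\rho\,\nu^\top\kappa\nu}\le1+\sqrt{2A}$. It now suffices to prove that $\sum_j|U_j|\le2n\sqrt{A\Theta}$.

The row of $\kappa^j$ indexed by $\infty$ is constant, so it annihilates neutral vectors. Thus $\sigma_jU_j=-\sum_{i<j}\eta_j(i)(\kappa^j\eta_j)_i$. By Cauchy--Schwarz and \eqref{eq:off},
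\begin{equation}\label{eq:U}
\Big(\sum_j|U_j|\Big)^2\le n\Theta\sum_i\frac1{s_i}\sum_{j>i}\frac{(\kappa^j\eta_j)_i^2}{\sigma_j}.
\end{equation}
For a fixed $\rho$ and every neutral $u$, we have $(\kappa u)_i^2\le\rho\,u^\top ku$. The vectors $\eta_j/\sqrt{\sigma_j}$ are orthonormal for $k$, so Bessel's inequality gives
\[
\sum_{j:\,\rho_j=\rho}(\kappa^j\eta_j)_i^2/\sigma_j\le\rho .
\]
Because of the ordering, the distinct values of $\rho_j$ for $j>i$ are among $A\bar s_i,A\bar s_i/2,A\bar s_i/4,\dots$. Their sum is at most $4As_i$. The right-hand side of \eqref{eq:U} is therefore at most $4An^2\Theta$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:det}}
Let $\bar I(A)$, $\bar\ell(A)$, $\bar F(A)$ and $\bar c(A)$ be the averages over $j$ of $I_j$, $\ell_j$, $F_j$ and $c_j^2$, each evaluated at $\rho_j=A\bar s_j$. We use the hole-filling argument of \cite{Wid}.

Since $\bar\ell=-A\bar I'$, Lemma~\ref{lem:loc} gives $\gamma\bar I\le\bar c-A\bar I'$ for some $\gamma\in(0,1/2]$. Equivalently, $(A^\gamma\bar I)'\le A^{\gamma-1}\bar c$. Integrating from $1$, with $\bar I(1)\le4$ and Lemma~\ref{lem:c}, we get $\bar I(A)\le C(A^{-\gamma}+A\sqrt\Theta)$. As $\bar\ell\le\bar I$, Lemma~\ref{lem:loc} also gives
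\begin{equation}\label{eq:F}
\bar F(A)\le C\big(A^{-\gamma}+A\sqrt\Theta\big).
\end{equation}
We now split the sum $v_i=\sum_{j\ne i}s_i^2P_{ij}^2$ in two.

\emph{Terms with $s_i>8As_j$.} Take $j$ as the base point. The entries of $\kappa$ are nonnegative, so
\[
\tfrac12G^{\rho_j}_{ii}=q_{ji}\ge\delta_{ij}-\rho_j\ge s_i/2-2As_j\ge s_i/4 .
\]
Hence $s_i^2P_{ij}^2\le2s_i\,G^{\rho_j}_{ii}P_{ij}^2$.

Write $G^{\rho_j}=\sum_lg_lg_l^\top$. Let $u_{jl}\in\bR^n$ consist of the first $n$ coordinates of the vector $u$ that \eqref{eq:anchor} associates with $y=\nu\circ g_l$. Set $M^1=\sum_{j,l}u_{jl}u_{jl}^\top$. Then
\[
\Tr(KM^1)=n\bar F(A),\qquad M^1_{ii}\ge\sum_{j\ne i}G^{\rho_j}_{ii}P_{ij}^2 .
\]
So these terms sum to at most $2s_iM^1_{ii}$.

\emph{Terms with $s_i\le8As_j$.} These sum to at most
\[
8A\sum_{j\ne i}\hat P_{ij}^2=8A\,[(\hat P-\mathrm{Id})^2]_{ii}.
\]
Write $(\hat P-\mathrm{Id})^2=B+B'$, where $B$ and $B'$ are the spectral parts for the eigenvalues of $\hat P$ that are at most $4$ and larger than $4$. By \eqref{eq:spec}, both $\Tr B$ and $\Tr(\hat P^{-1}B')$ are at most $Cn\Theta$. The PSD matrix $M^2=(B'_{il}/\sqrt{s_is_l})_{i,l}$ satisfies $s_iM^2_{ii}=B'_{ii}$ and $\Tr(KM^2)=\Tr(\hat P^{-1}B')$.

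Take $Z_i=8AB_{ii}$ and $M=2M^1+8AM^2$. Then $v_i\le Z_i+s_iM_{ii}$, and by \eqref{eq:F},
\[
\frac1n\Big(\sum_iZ_i+\Tr(KM)\Big)\le C\big(A^{-\gamma}+A\sqrt\Theta\big).
\]
Choose $A=\Theta^{-1/4}$. If $\Theta=0$, then $P$ is diagonal by \eqref{eq:off}, and all the $v_i$ vanish. \qed

\subsection{Proof of Proposition~\ref{prop:sym}}
The argument is a symmetrization in the manner of Vapnik and Chervonenkis. The points now keep their original order. Let $s_i^+$ and $\hat P^+$ refer to the larger sample $X_1,\dots,X_{2n}$. Let $\mathcal B\subset\bR^{2n}$ be the span of the eigenvectors of $\hat P^+$ with eigenvalue larger than $4$. By \eqref{eq:spec}, $p=\dim\mathcal B\le4n\Theta_{2n}$. Set
\[
\Delta_0=\max_{b\in\mathcal B}\big(\#\{i\le n:|b_i|>1\}-\#\{i>n:|b_i|>1\}\big),\qquad
\Delta_1=\#\{i\le n:s_i>4s_i^+\}.
\]
By Markov's inequality, $\E\Delta_1\le\frac43n\epsilon_n$.

As $b$ ranges over $\mathcal B$, the $4n$ inequalities $\pm b_i>1$ define a set system of VC dimension at most $p$. By Sauer's lemma \cite[Section 8.3]{Ver}, the logarithm of the number of sets $\{i:|b_i|>1\}$ is at most
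\[
p\log(4en/p)\le Cn\sqrt{\Theta_{2n}} .
\]
Exchanging $X_i$ and $X_{n+i}$ preserves the law of the sample and permutes the coordinates of $\mathcal B$ accordingly. Perform these exchanges independently at random. The bound on the maximum of finitely many Rademacher sums gives $\E\Delta_0\le Cn\epsilon_n^{1/4}$.

Now let $u\in\bR^n$. Define $\hat u_i=\sqrt{s_i^+}\,u_i$ for $i\le n$, and $\hat u_i=0$ for $i>n$. Write $\hat u=b+b'$, with $b\in\mathcal B$ and $b'\perp\mathcal B$. Then
\[
u^\top Ku=\hat u^\top(\hat P^+)^{-1}\hat u\ge|b'|^2/4,\qquad b_i=-b'_i\quad(i>n).
\]
Since $\mathcal B$ is a linear space, for every $a>0$,
\[
\#\{i\le n:|\hat u_i|>2a\}\le\#\{i\le n:|b_i|>a\}+\#\{i\le n:|b'_i|>a\}\le\Delta_0+|b'|^2/a^2 .
\]
Taking $\theta=16a^2$, we find that for all $u$ and all $\theta>0$,
\[
\#\{i\le n:s_iu_i^2>\theta\}\le\Delta_0+\Delta_1+64\,u^\top Ku/\theta .
\]
With the sample fixed, take the expectation over $u\sim\mathcal N(0,M)$. If $s_iM_{ii}>4\theta$, then $s_iu_i^2>\theta$ with probability at least $1/2$. Thus
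\[
\frac1n\sum_i\min(1,s_iM_{ii})\le4\theta+\frac{2(\Delta_0+\Delta_1)}n+\frac{128\Tr(KM)}{n\theta}.
\]
Optimize over $\theta$, and put $\Delta=2(\Delta_0+\Delta_1)/n$. Since $\epsilon_n\le3$, we have $\E\Delta\le C\epsilon_n^{1/4}$. \qed

\subsection{Proof of Proposition~\ref{prop:tel}}
We regularize, in order to handle distributions for which $\log S_n$ is not integrable. Let $\lambda=N^{-3}$ and
\[
\tilde S_l=\lambda+\min_{w\in\bR^l}\Big(\Big\|\phi(X)-\sum_{i\le l}w_i\phi(X_i)\Big\|_\cH^2+\lambda|w|^2\Big),\qquad a_l=\E\log\tilde S_l .
\]
Thus $\tilde S_l$ is the analogue of $S_l$ for the matrix $K+\lambda\,\mathrm{Id}$. The sequence $a_l$ is non-increasing. By \eqref{eq:crude}, $S_l\le\tilde S_l\le S_l+3N^{-2}$ for $l<N$.

We shall use the following elementary fact. If $s\le\sigma\le\tilde\sigma$, $0<\tilde s\le\tilde\sigma$ and $\tilde s\le s+3N^{-2}$, then
\begin{equation}\label{eq:reg}
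1-s/\sigma\le\log(\tilde\sigma/\tilde s)+3/N+\mathbf 1\{s<1/N\}.
\end{equation}
Indeed, $s\ge(1-3/N)\tilde s$ when $s\ge1/N$.

For $m\le N$, put
\[
\Xi_m=\frac1m\sum_{l=0}^{m-1}(a_l-a_{m-1})=\frac1m\sum_{l=1}^{m-1}l\,(a_{l-1}-a_l).
\]
Let $\tilde s_i$ and $\tilde\sigma_i$ be the analogues of $s_i$ and $\sigma_i$ for $K+\lambda\,\mathrm{Id}$, with the ordering of $X_1,\dots,X_m$ that defines $\Theta_m$. We have $\prod_i\tilde\sigma_i=\det(K+\lambda\,\mathrm{Id})$, which does not depend on the ordering. Computing this determinant in the original order shows that
\[
\E\sum_i\log(\tilde\sigma_i/\tilde s_i)=m\,\Xi_m .
\]
Apply \eqref{eq:reg} to each pair $(s_i,\sigma_i)$, and to $(S_{2n-1},S_{n-1})$. Both $\Xi_n$ and $a_{n-1}-a_{2n-1}$ are at most $2\Xi_{2n}$, so for $2n\le N$,
\[
\epsilon_n\le5\,\Xi_{2n}+9/N+3\,\bP(S_N<1/N).
\]
Since $\sum_{m>l}m^{-2}\le1/l$ and $\tilde S_N\ge\max(S_N,\lambda)$,
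\[
\sum_{m\le N}\frac{\Xi_m}m\le a_0-a_N\le1+\E\min\{\log(1/S_N),3\log N\}.
\]
By Proposition~\ref{prop:iso}, the last expression is at most $C\log N/d_N$. Markov's inequality then gives $\bP(S_N<1/N)\le C/d_N$. Summing the bound on $\epsilon_n/n$ finishes the proof. \qed

\section{Proof of Theorem~\ref{th:lap}}

In this section, constants may depend on $\mu$ and $k$. By \eqref{eq:decomp} and \eqref{eq:bias}, it suffices to treat $\E\min(1,V_n)$.

\subsection{Proof of (i)}
Let $h_n=\E[1/S_n]$, which is non-decreasing. It is finite by Proposition~\ref{prop:iso} and homogeneity. By block inversion, adding the point $X$ to $X_1,\dots,X_n$ increases $\Tr K^{-1}$ by $(1+V_n)/S_n$. By exchangeability, $\E\Tr K^{-1}=nh_{n-1}$ for $n$ points. Hence
\[
\E[V_n/S_n]=n(h_n-h_{n-1}).
\]
Since $S_n\le CD_n$, for every $A\ge1$,
\[
\E\min(1,V_n)\le\bP(D_n>Ar_n)+CA\,r_n\,n(h_n-h_{n-1}).
\]
The first term is small, uniformly in $n$, when $A$ is large. So it suffices to show that
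\begin{equation}\label{eq:goal}
\sum_{n\le N}r_n(h_n-h_{n-1})=o(\log N).
\end{equation}

Let $J=\lfloor\log_2(1/r_N)\rfloor=o(\log N)$. For $j\in\mathbb Z$, let $n_j$ be the largest $n\le N$ with $r_n>2^{-j-1}$, or $1$ if there is none. For $0\le j\le J$, the terms of \eqref{eq:goal} with $r_n\in(2^{-j-1},2^{-j}]$ sum to at most $2^{-j}h_{n_j}$.

Suppose that there is at least one such term. Put $n=n_j$, $r=2^{-j-1}$, $D=D_n\wedge r$ and
\[
N_i=\#\{l\le n:|X_l-X|\le2^ir\},\qquad L=1+\sum_{i\ge0}4^{-i}\log(1+N_i).
\]
Homogeneity gives $\E(r/D)^2\le C$ and $\E N_i\le\Lambda n_j/n_{j-i}$.

Take $\tau^2=C_1L/D^2$, where $C_1\ge4$ is a large absolute constant. Consider the sum $\sum_le^{-\tau^2|X_l-X|^2}$. The points in $B(X,r)$ contribute at most $N_0e^{-C_1L}\le e^{-C_1}$. For $i\ge1$, the points at distance in $(2^{i-1}r,2^ir]$ contribute at most $N_ie^{-C_14^{i-1}L}\le e^{-C_14^{i-1}}$. So Proposition~\ref{prop:iso} applies, and $1/S_n\le C\sqrt L/D$. By Cauchy--Schwarz and Jensen,
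\[
2^{-j}h_{n_j}\le C\Big(1+\sum_{i\ge0}4^{-i}\log\frac{n_j}{n_{j-i}}\Big)^{1/2}.
\]
For each $i$, telescoping gives $\sum_{j=0}^J\log(n_j/n_{j-i})\le i\log N$. The left-hand side of \eqref{eq:goal} is thus at most $C\sqrt{(J+1)(J+1+\log N)}=o(\log N)$. \qed

\subsection{Proof of (ii)}
We prove that
\begin{equation}\label{eq:two}
V_n/S_n^2=O_\bP\big(r_n^{-2}\sqrt{\log n}\big),\qquad S_n=O_\bP\big(r_n(\log n)^{-1/3}\big).
\end{equation}
Together these give $V_n=O_\bP((\log n)^{-1/6})$. Let $\pi_1$ be the mixing measure for $e^{-u}$ in the proof of Proposition~\ref{prop:iso}. It satisfies $\pi_1((t,\infty))\asymp t^{-1/2}$ for $t\ge1$.

\emph{First bound.} With probability $1-O(1/n)$, the points $X,X_1,\dots,X_n$ are at mutual distances at least $r'=r_{n^3}\asymp r_n$. On this event, their Gaussian kernel matrix $(e^{-t|x_i-x_j|^2})$ is $\succeq\frac12\mathrm{Id}$ for $t\ge\log(2n)/r'^2$, by diagonal dominance. Hence $K\succeq\lambda\,\mathrm{Id}$, with $\lambda=cr_n/\sqrt{\log n}$.

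By \eqref{eq:anchor}, \eqref{eq:global} and the Schur product theorem, $\lambda\sum_{i\ne j}\delta_{ij}P_{ij}^2\le1$ for every $j$. Since $\delta_{ij}\ge r'/2$, the average of $v_i/s_i^2$ over $i$ is at most $2/(\lambda r')$. Exchangeability gives the first bound in \eqref{eq:two}.

\emph{Second bound.} Let $m=\lfloor\sqrt n\rfloor$, $r=Ar_m$ and $\mathcal G=\bigcup_{i\le m}B(X_i,r)$. When $A$ is large, $\bP(X\notin\mathcal G)$ is small, uniformly in large $n$. Choose $d=(\log n)^{O(1)}$ so that $\Pi=\Pi_d$ satisfies $\E|X-\Pi X|\le r/\log n$. Set $T=r^{-2}(\log n)^{2/3}$ and $p=\lceil(\log n)^{3/4}\rceil$. We approximate $\phi(x)$, for $x\in B(X_i,r)$, in three steps.
\begin{itemize}
\item Replace $x$ by $\Pi x$. The squared error is at most $2|x-\Pi x|$.
\item On the range of $\Pi$, realize $\phi(y)$ as the function $(t,g)\mapsto\exp(\mathrm i\sqrt{2t}\,\langle g,y\rangle)$ in $L^2(\pi_1\otimes\mathcal N(0,\mathrm{Id}))$. Discard the part $t>T$. The squared error is at most $CT^{-1/2}=Cr(\log n)^{-1/3}$.
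\item Replace the remaining part by its Taylor polynomial of degree $p-1$ in $y$, centered at $\Pi X_i$. The squared error is at most $(4Tr^2)^p/p!$, which is less than $e^{-p}$ for large $n$.
\end{itemize}
The resulting vectors lie in a space of real dimension at most $2m(d+1)^p=n^{1/2+o(1)}$. Let $\mathcal V$ be its projection onto the closed span of the features, and let $\psi=\phi\mathbf 1_{\mathcal G}$. Conditionally on $X_1,\dots,X_m$,
\[
\E\dist^2(\psi(X),\mathcal V)\le Cr(\log n)^{-1/3}.
\]

We finish with a leverage argument, as in \cite{MR}. Let $Q$ be the Gram matrix of the vectors $\psi(X_{m+1}),\dots,\psi(X_n),\psi(X)$, which are conditionally independent and identically distributed. Let $H=Q(Q+\mathrm{Id})^{-1}$. These vectors have norm at most $1$. So each diagonal entry of $H$ is at least half the squared distance from the corresponding vector to the span of the others. Moreover, $\Tr H$ is at most $\dim\mathcal V$ plus the sum of their squared distances to $\mathcal V$. Therefore
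\[
\E[S_n\mathbf 1_{\mathcal G}(X)]\le n^{-1/2+o(1)}+Cr(\log n)^{-1/3},
\]
which proves the second bound in \eqref{eq:two}. \qed

\subsection{Proof of (iii)}
We work in an eigenbasis of the covariance, and may assume that all $\lambda_i$ are positive. Put
\[
\Psi(t)=\tfrac12\sum_i\log(1+2t\lambda_i),\qquad m(t)=\Psi'(t)=\sum_i\frac{\lambda_i}{1+2t\lambda_i},\qquad W_t(y)=\sum_i\frac{y_i^2}{1+2t\lambda_i}.
\]
Then $\E e^{-t|X-y|^2}=e^{-\Psi(t)-tW_t(y)}$. The function $tm(t)$ increases to infinity, so $\Psi(Lt)\ge\Psi(t)+tm(t)\log L$ for $L\ge1$.

Define $t_n$ by $\Psi(t_n)=\log n$, and set $r_n^2=m(t_n)/e$ for large $n$. For the finitely many smaller $n$, keep $r_n$ constant. Markov's inequality with $t=et_n/u^2$ gives, for large $n$,
\[
\mu(B(y,ur_n))\le u^{2t_nm(t_n)}/n\le u^3/n .
\]

Next fix a large $L$ and let $t=t_n/L$. Since $\E W_t(X)=m(t)$, the set of $y$ with $W_t(y)\le\frac12m(t)\log L$ has measure at least $1-2/\log L$. For such $y$, consider the Gaussian law proportional to $e^{-t|x-y|^2}\mu(dx)$. Under this law, $|x-y|^2$ has mean at most $m(t)+W_t(y)$. So it gives mass at least $1/2$ to $B(y,\varrho)$, where
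\[
\varrho^2=(2+\log L)m(t)\le eL(2+\log L)\,r_n^2 .
\]
Consequently,
\[
n\,\mu(B(y,\varrho))\ge\tfrac n2\,e^{-\Psi(t)-tW_t(y)}\ge\tfrac12\,e^{tm(t)(\log L)/2}\longrightarrow\infty .
\]
Thus $D_n/r_n$ is bounded in probability, and $\mu$ is homogeneous.

Since the rank is infinite, $\Psi(t)/\log t\to\infty$. Together with $m(t)\ge c/t$ for large $t$, this gives $\log(1/r_n)=o(\log n)$.

If $\lambda_j\asymp j^{-a}$, then $\Psi(t)\asymp tm(t)\asymp t^{1/a}$, so $r_n\asymp(\log n)^{-(a-1)/2}$. The projections onto the leading eigenvectors satisfy the last hypothesis of (ii). \qed

\section{Proofs of Theorem~\ref{th:lower} and of the corollaries}

\subsection{Proof of Theorem~\ref{th:lower}}
Given the inputs, $\hat f_n(X)-f^*(X)$ is Gaussian with variance $\sigma_\xi^2V_n$. Hence $\cR_n\ge c\,\bP(V_n\ge1/4)$.

Let $s_i$ refer to $X_1,\dots,X_n$. As a function of the test point, the weight $w_i$ equals $1$ at $X_i$ and has $\|w_i\|_\cH^2=1/s_i$. Thus $|1-w_i(X)|^2\le2|X-X_i|^\alpha/s_i$, and
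\begin{equation}\label{eq:spike}
|X-X_i|^\alpha\le s_i/8\quad\Longrightarrow\quad V_n\ge1/4 .
\end{equation}

(i) The upper bound on $\mu$ gives $\E\sum_{l\ne i}\exp(-\tau^2|X_l-x|^{2\alpha})\le Cn\tau^{-d/\alpha}$ for every $x$. Take $\tau$ to be a large multiple of $n^{\alpha/d}$. By Proposition~\ref{prop:iso}, conditionally on $X_i$, we have $s_i\ge cn^{-\alpha/d}$ with probability at least $1/2$.

The balls defined by \eqref{eq:spike} are disjoint, because $s_i\le2|X_i-X_l|^\alpha$ for $l\ne i$ and $\alpha\le1$. By the lower bound on $\mu$, each has expected mass at least $c/n$ for large $n$. Hence $\bP(V_n\ge1/4)\ge c$.

(ii) Let $(e_{j,l})$ be an orthonormal family, and let $X=\sum_{j\ge1}b_je_{j,L_j}$ with $b_j=e^{-j^3}$. The $L_j$ are independent and uniform on $\{1,\dots,M_j\}$, where $M_1\cdots M_j=n_j=2^{2^j}$.

A ball of radius less than $b_j/2$ has mass at most $1/n_j$. So $\mu(B(x,r))\le C_dr^d$ for every $d$, and $\mu$ vanishes on sets of finite Hausdorff dimension.

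Take $n=n_j$. With probability at least $1/e$, exactly one training point $X_i$ shares $L_1,\dots,L_j$ with $X$. On this event $|X-X_i|\le2b_{j+1}$, and all other training points are at distance at least $b_j$ from $X_i$. Proposition~\ref{prop:iso} gives $s_i\ge cb_j^\alpha2^{-j/2}$. So \eqref{eq:spike} applies for large $j$.

(iii) Let $Z$ be a centered Gaussian vector with injective covariance in an infinite-dimensional space $\bH$. Let $\mu=\sum_{j\ge0}p_j\mu_j$, where $\mu_j$ is the law of $\varepsilon_jZ$. We take $p_j=2^{-6^j}$ for $j\ge1$, so that $p_0\ge1/2$. We set $\varepsilon_0=1$ and choose the other $\varepsilon_j>0$ inductively. Each $\mu_j$ has absolutely continuous projections of every finite dimension, so $\mu$ vanishes on sets of finite Hausdorff dimension.

Let $j$ be large and $p_j^{-2}\le n\le p_j^{-4}$. With probability at least $1/3$, the test point comes from $\mu_0$, at least two training points come from $\mu_j$, and none comes from a later component. We claim that, almost surely on this event, $V_n\to\infty$ as $\varepsilon=\varepsilon_j\to0$.

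Write the points from $\mu_j$ as $\varepsilon Z_1,\varepsilon Z_2,\dots$. Let $\mathcal Y$ be the set of the other points, including $X$; it is almost surely linearly independent. The function $u_\varepsilon=k(\cdot,X)-\sum_iw_ik(\cdot,X_i)$ vanishes at all training points.

Suppose that the weights stay bounded along some sequence $\varepsilon\to0$. Along a subsequence they converge, and the limiting coefficients solve the interpolation problem on $\{0\}\cup\mathcal Y\setminus\{X\}$. Thus the limiting coefficient $\theta_y$ of $y\in\mathcal Y$ depends only on $\mathcal Y$, and $\theta_X=1$. In the identity
\[
\varepsilon^{-1}\big(u_\varepsilon(\varepsilon Z_1)-u_\varepsilon(\varepsilon Z_2)\big)=0,
\]
the points from $\mu_j$ contribute $O(\varepsilon^{\alpha-1})$, which tends to zero. Passing to the limit gives
\[
\Big\langle\sum_{y\in\mathcal Y}\theta_y\,|y|^{\alpha-2}e^{-|y|^\alpha}y,\ Z_1-Z_2\Big\rangle=0 .
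\]
The first vector is nonzero and independent of $Z_1-Z_2$, so this has probability zero. The claim follows.

We can therefore choose $\varepsilon_j$ so that $\bP(V_n\ge1)\ge1/4$ for all $n$ in the finite range $[p_j^{-2},p_j^{-4}]$, whatever the later choices. Then $\Av_N(\cR)\ge c$ at $N=p_j^{-4}$. \qed

\subsection{Proof of Corollary~\ref{cor:haus}}
Let $d'<d$, and let $\mathcal E$ be the set of $x$ such that $\mu(B(x,r))>r^{d'}$ for arbitrarily small $r$. By the $5r$-covering lemma, $\mathcal E$ has finite $d'$-dimensional Hausdorff measure. Hence $\mu(\mathcal E)=0$.

For $x\notin\mathcal E$, $0<d''<d'$ and large $N$,
\[
\bP\big(D_N\le N^{-1/d''}\mid X=x\big)\le N^{1-d'/d''}\longrightarrow0 .
\]
Thus $\limsup_N1/d_N\le1/d$, and Theorem~\ref{th:main} applies. \qed

\subsection{Proof of Corollary~\ref{cor:iff}}
By Borell's theorem \cite{Bor}, every finite-dimensional projection of a log-concave measure has a log-concave density on the affine hull of its support.

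If $\mu$ is finite-dimensional, its density is bounded, and bounded below on a ball. Then Theorem~\ref{th:lower}(i) applies. Otherwise, $\mu$ has absolutely continuous projections of every finite dimension. For $\alpha<1$ we apply Corollary~\ref{cor:haus}. For $\alpha=1$ we center $\mu$ by a translation and apply Theorem~\ref{th:lap}. \qed

\begin{thebibliography}{99}\footnotesize
\bibitem{ALSS} R. Adamczak, G. Lecu\'e, Z. Shang, M. Strzelecka. Benign overfitting property of the minimum $\ell_q$-norm interpolant estimator in regression problem via feature space decomposition. arXiv:2610.24350.
\bibitem{BLLT} P. Bartlett, P. Long, G. Lugosi, A. Tsigler. Benign overfitting in linear regression. \emph{PNAS} 117, 2020.
\bibitem{BMR} P. Bartlett, A. Montanari, A. Rakhlin. Deep learning: a statistical viewpoint. \emph{Acta Numerica} 30, 2021.
\bibitem{BS24} D. Barzilai, O. Shamir. Generalization in kernel regression under realistic assumptions. \emph{ICML}, 2024.
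\bibitem{BS26} D. Barzilai, O. Shamir. Benign overfitting for general norms and distributions. arXiv:2609.33675.
\bibitem{BBP} D. Beaglehole, M. Belkin, P. Pandit. On the inconsistency of kernel ridgeless regression in fixed dimensions. arXiv:2205.13525.
\bibitem{BHM} M. Belkin, D. Hsu, P. Mitra. Overfitting or perfect fitting? Risk bounds for classification and regression rules that interpolate. \emph{NeurIPS}, 2018.
\bibitem{Bor} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 1974.
\bibitem{Buc} S. Buchholz. Kernel interpolation in Sobolev spaces is not consistent in low dimensions. \emph{COLT}, 2022.
\bibitem{CX} L. Chen, S. Xu. Deep neural tangent kernel and Laplace kernel have the same RKHS. \emph{ICLR}, 2021.
\bibitem{DGK} L. Devroye, L. Gy\"orfi, A. Krzy\.zak. The Hilbert kernel regression estimate. \emph{J. Multivariate Anal.} 65, 1998.
\bibitem{GLS} G. Gavrilopoulos, G. Lecu\'e, Z. Shang. A geometrical analysis of kernel ridge regression and its applications. arXiv:2404.07709.
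\bibitem{GYK} A. Geifman, A. Yadav, Y. Kasten, M. Galun, D. Jacobs, R. Basri. On the similarity between the Laplace and neural tangent kernels. \emph{NeurIPS}, 2020.
\bibitem{GMMM} B. Ghorbani, S. Mei, T. Misiakiewicz, A. Montanari. Linearized two-layers neural networks in high dimension. \emph{Ann. Statist.} 49, 2021.
\bibitem{HHLS} M. Haas, D. Holzm\"uller, U. von Luxburg, I. Steinwart. Mind the spikes: benign overfitting of kernels and neural networks in fixed dimension. \emph{NeurIPS}, 2023.
\bibitem{LS} G. Lecu\'e, Z. Shang. A geometrical viewpoint on the benign overfitting property of the minimum $\ell_2$-norm interpolant estimator and its universality. arXiv:2203.05873.
\bibitem{LZL} Y. Li, H. Zhang, Q. Lin. Kernel interpolation generalizes poorly. arXiv:2303.15809.
\bibitem{LR} T. Liang, A. Rakhlin. Just interpolate: kernel ``ridgeless'' regression can generalize. \emph{Ann. Statist.} 48, 2020.
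\bibitem{LRZ} T. Liang, A. Rakhlin, X. Zhai. On the multiple descent of minimum-norm interpolants and restricted lower isometry of kernels. \emph{COLT}, 2020.
\bibitem{LRe} T. Liang, B. Recht. Interpolating classifiers make few mistakes. \emph{JMLR} 24, 2023.
\bibitem{Mal} N. Mallinar, J. Simon, A. Abedsoltan, P. Pandit, M. Belkin, P. Nakkiran. Benign, tempered, or catastrophic: a taxonomy of overfitting. arXiv:2207.06569.
\bibitem{MM} S. Mayboroda, V. Maz'ya. Regularity of solutions to the polyharmonic equation in general domains. \emph{Invent. Math.} 196, 2014.
\bibitem{MS} T. Misiakiewicz, B. Saeed. A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. arXiv:2403.08938.
\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
\bibitem{MR} J. Mourtada, L. Rosasco. An elementary analysis of ridge regression with random design. \emph{C. R. Math.} 360, 2022.
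\bibitem{NW} F. Narcowich, J. Ward. Norms of inverses and condition numbers for matrices associated with scattered data. \emph{J. Approx. Theory} 64, 1991.
\bibitem{RZ} A. Rakhlin, X. Zhai. Consistency of interpolation with Laplace kernels is a high-dimensional phenomenon. \emph{COLT}, 2019.
\bibitem{RWL} L. Rizzi, A. Wortsman Zurich, B. Loureiro. Learning between the peaks: sharp asymptotics for kernel ridge regression under power-law anisotropy. arXiv:2608.28564.
\bibitem{SSV} R. Schilling, R. Song, Z. Vondra\v{c}ek. \emph{Bernstein Functions}. De Gruyter, second edition, 2012.
\bibitem{Sch} I. J. Schoenberg. Metric spaces and completely monotone functions. \emph{Ann. of Math.} 39, 1938.
\bibitem{TB} A. Tsigler, P. Bartlett. Benign overfitting in ridge regression. \emph{JMLR} 24, 2023.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Wid} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5, 1971.
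\end{thebibliography}

\end{document}
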